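\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{convention}{Convention}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand\qq{\mathbb{Q}}
\newcommand\rr{\mathbb{R}}
\newcommand\cc{\mathbb{C}}
\newcommand\pp{\mathbf{P}}
\newcommand\bV{\mathbf{V}}
\newcommand\qcm{\qq^{\mathrm{cm}}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
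\DeclareMathOperator{\core}{core}

\title{Cohomology jump loci and the Kodaira problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider compact K\"ahler manifolds whose cotangent space at a general point is spanned by holomorphic 1-forms and differentials of meromorphic functions. We prove that such a manifold has arbitrarily small projective deformations if and only if the subspace arrangement attached to its degree two cohomology jump loci is defined over a CM field. This holds under a condition on Schur indices, which is automatic for $b_1<24$ and cannot be omitted in general. Under the same condition, we compute from the jump loci the largest algebraic dimension that occurs among the deformations of the manifold.
\end{abstract}
\maketitle

\section{Introduction}

The Kodaira problem asks which compact K\"ahler manifolds can be deformed to projective ones. Voisin \cite{v} found the first manifolds that cannot, by blowing up subtori of a complex torus. Wang \cite[Section 5]{w} observed that her obstruction can be read off from cohomology jump loci. In this note we prove a converse: for a large class of manifolds, the jump loci decide the Kodaira problem.

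Let $X$ be a compact K\"ahler manifold with Albanese map $\alpha: X\to A$. For $\rho\in\Char(X)=\Hom(\pi_1(X),\cc^*)$, let $L_\rho$ be the associated local system, and put
$$\Sigma^i_k(X)=\{\rho\in \Char(X)\mid \dim H^i(X,L_\rho)\geq k\}.$$
By \cite{gl} and \cite{a}, an irreducible component of $\Sigma^i_k(X)$ through the trivial character has the form $\Char(A/B)$ for a subtorus $B\subset A$.

\begin{defn}
The \textbf{jump subtori} of $X$ are the finitely many subtori $B_1,\dots,B_s$ that arise in this way from the loci $\Sigma^2_k(X)$, $k\geq 0$. The \textbf{jump arrangement} of $X$ is the complex vector space $\Lie A$ together with the subspaces $\Lie B_i$. It is \textbf{defined over a CM field} if, in a suitable basis of $\Lie A$, all these subspaces have equations with coefficients in one CM field.
\end{defn}

The basis is not required to have any relation with the period lattice. The rational structure enters through the algebra
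$$R(X)=\{x\in \End H_1(X,\qq)\mid x\text{ preserves every }H_1(B_i,\qq)\},$$
which is a homotopy invariant. We will need the following condition on it.

\begin{itemize}
\item[(S)] Every simple factor of $R(X)/\rad R(X)$ whose centre is neither totally real nor CM is a full matrix algebra over its centre.
\end{itemize}
Condition (S) holds whenever $b_1(X)<24$ (Lemma \ref{small}).

\begin{defn}
We call $X$ \textbf{toral} if there is a meromorphic map $f: X\dashrightarrow \pp^N$ such that $(\alpha,f): X\dashrightarrow A\times\pp^N$ is generically finite onto its image.
\end{defn}

Equivalently, holomorphic 1-forms and differentials of meromorphic functions span the cotangent space at a general point. Projective manifolds and manifolds of maximal Albanese dimension are toral. The class is closed under products and under bimeromorphic equivalence. In particular it contains the first examples of Voisin, as well as the uniruled examples of Wang.

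\begin{convention}
Manifolds and subtori are connected, and deformation equivalence is taken through compact K\"ahler manifolds. The algebraic dimension of $X$ is $a(X)$. An algebraic approximation of $X$ is a sequence of projective fibres of its Kuranishi family over points converging to the origin.
\end{convention}

The closest earlier results are the following.
\begin{itemize}
\item Algebraic approximations exist for surfaces \cite{ko}, for threefolds \cite{l1}, and when $a(X)=\dim X-1$ \cite{l2}.
\item They exist for K\"ahler total spaces of smooth families of tori over a projective base \cite{cce}, \cite{cl}. This says nothing about other bimeromorphic models of these manifolds.
\item In every dimension at least four, some blow-up of a torus is not homotopy equivalent to a projective manifold \cite{v}. For a variant of these examples, the same conclusion follows from $\Sigma^2_1(X)$ alone \cite[Proposition 5.1]{w}.
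\item The fundamental group is never an obstruction \cite{jl}.
\end{itemize}

Our main result is as follows.

\begin{theorem}\label{main}
Consider the following properties of a compact K\"ahler manifold $X$.
\begin{enumerate}
\item $X$ has an algebraic approximation.
\item $X$ is deformation equivalent to a projective manifold.
\item The bigraded $\cc$-algebra $\bigoplus H^{p,q}(X)$ is isomorphic to that of a projective manifold.
\item The jump arrangement of $X$ is defined over a CM field.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ always hold. If $X$ is toral and satisfies {\rm (S)}, the four properties are equivalent.
\end{theorem}

We deduce it from a quantitative statement. Formula (\ref{defect}) below attaches to the jump subtori an explicit number $c(X)\geq 0$, which measures the failure of (4).

\begin{theorem}\label{dimension}
Let $X$ be a compact K\"ahler manifold. Every $X'$ deformation equivalent to $X$ satisfies
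$$a(X')\leq \dim X-c(X).$$
If $X$ is toral and satisfies {\rm (S)}, equality is attained by arbitrarily small deformations of $X$.
\end{theorem}

In many cases the homotopy type already gives the answer.

\begin{cor}\label{top}
Let $X$ be toral. If the centre of every simple factor of $R(X)/\rad R(X)$ is totally real or CM, then $X$ has an algebraic approximation. This is the case if $b_1(X)\leq 6$.
\end{cor}

\begin{rmk}
Neither hypothesis can be removed from the implication $(4)\Rightarrow(1)$. The simply connected examples of \cite{v} satisfy (4) and (S) trivially, and our method says nothing about such manifolds. In Section \ref{examples} we give a toral manifold with $b_1=32$ that satisfies (4) but is not homotopy equivalent to a projective manifold. We do not obtain an exact criterion when (S) fails.
\end{rmk}

The proof goes as follows. Translations in the non-algebraic directions of $A$ lift to meromorphic vector fields on $X$, and in Section \ref{fields} we control their poles. In Section \ref{loci} we show that the polar divisors that matter generate jump subtori. In Section \ref{algebra} we deform $A$, keeping these subtori, so as to make it as algebraic as possible. In Section \ref{deform} we use the vector fields to carry this deformation over to $X$. Regluing by translations goes back to Kodaira \cite{ko}, and it underlies the tautological families of \cite{cl}, \cite{chl} and \cite{l2}. Here the translations act only meromorphically, so the directions in which one may reglue depend on the point.

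\section{Subvarieties and vector fields}\label{fields}

Let $B$ be a complex torus. If $B/S_1$ and $B/S_2$ are abelian varieties, so is the quotient of $B$ by the identity component of $S_1\cap S_2$. Hence there is a smallest subtorus with algebraic quotient, which we denote by $\core(B)$. If $B\subset A$, then $\core(B)\subset\core(A)$. The subtorus \emph{generated} by an irreducible subvariety $Z\subset A$ is the smallest one containing $Z-Z$.

By Ueno's theorem \cite[Theorem 10.9]{u}, the quotient of $Z$ by the identity component of its stabilizer is of general type. This quotient therefore generates an abelian variety \cite[Lemma 2.2]{w}. In other words, $Z$ is invariant under the core of the subtorus that it generates. We need a relative version.

\begin{lemma}\label{ueno}
Let $P$ be a projective variety and $Z\subset A\times P$ an irreducible subvariety. Let $B$ be the subtorus generated by the image of $Z$ in $A$. Then $Z$ is invariant under $\core(B)$.
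\end{lemma}
\begin{proof}
We may assume $P=\pp^N$. Choose an abelian variety $C$ with a finite surjective morphism to $\pp^N$. Let $Z_1\subset A\times C$ be a component of the preimage of $Z$ that maps onto $Z$, and let $B_1$ be the subtorus it generates. Then $Z_1$ is invariant under $\core(B_1)$. Since $C$ is algebraic, $\core(B_1)=S\times\{0\}$ for a subtorus $S\subset B$. Since $B_1$ maps onto $B$, the torus $B/S$ is a quotient of $B_1/\core(B_1)$. So $S\supset\core(B)$, and $S$ preserves $Z$.
\end{proof}

From now on we write $T=\core(A)$ for $A=\Alb(X)$.

\begin{lemma}\label{upper}
For every compact K\"ahler manifold $X$ we have $a(X)\leq\dim X-\dim T$.
\end{lemma}
\begin{proof}
Let $Y=\alpha(X)$. By \cite[Proposition 2.3]{w}, there is a subtorus $S$ preserving $Y$ such that $Y/S$ is projective and has the same meromorphic functions as $Y$. As $Y$ generates $A$, the torus $A/S$ is algebraic. Thus $S\supset T$ and $a(Y)\leq \dim Y-\dim T$. Finally, $a(X)\leq a(Y)+\dim X-\dim Y$ by \cite[Theorem 3.8]{u}.
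\end{proof}

For a prime divisor $D\subset X$, let $T_D$ be the subtorus generated by $\alpha(D)$. Put $S_D=\core(T_D)$, a subtorus of $T$.

Suppose now that $X$ is toral, and let $\overline X\subset A\times \pp^N$ be the image of $(\alpha,f)$. By Lemma \ref{ueno} it is invariant under $T$. For $\xi\in\Lie T$, the constant field $(\xi,0)$ is thus tangent to $\overline X$. It lifts along the generically finite map $X\dashrightarrow\overline X$ to a meromorphic vector field $\tilde\xi$ on $X$. These fields commute, depend linearly on $\xi$, and satisfy
\begin{equation}\label{lift}
d\alpha(\tilde\xi)=\xi,\qquad df(\tilde\xi)=0.
\end{equation}

\begin{prop}\label{poles}
If $\xi\in \Lie S_D$, then $\tilde\xi$ has no pole along $D$.
\end{prop}
\begin{proof}
Write $S=S_D$. Let $Y'\to\overline X/S$ be a resolution of singularities that is a projective morphism, and put $Y=Y'\times_{A/S}A$. This is a principal $S$-bundle over $Y'$. It is bimeromorphic to $\overline X$, and $\xi$ is a holomorphic vector field on it. The induced map $\phi: X\dashrightarrow Y$ is generically finite, and it is holomorphic at a general point of $D$. We choose $Y'$ so that the order of vanishing of the Jacobian of $\phi$ along $D$ is as small as possible.

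Let $Z\subset Y$ and $Z'\subset Y'$ be the images of $D$. The image of $D$ in $\overline X/S$ lies in a translate of $(T_D/S)\times\pp^N$, so it is projective. Hence $Z'$ is projective. By Lemma \ref{ueno}, applied to $Z\subset A\times Z'$, the variety $Z$ is $S$-invariant. It is therefore the whole preimage of $Z'$.

We claim that $Z$ is a divisor; the argument is Zariski's. Otherwise, blow up $Z'$ and resolve the result without changing its smooth locus. We get $Y_1\to Y$, which is the blow-up of $Z$ over a general point of $Z$. Its Jacobian vanishes on the image of $D$. By the chain rule, the Jacobian of $X\dashrightarrow Y_1$ has smaller order along $D$ than that of $\phi$, a contradiction.

Near a general point of $D$, the map $\phi$ is therefore given in suitable coordinates by $(z_1,z_2,\dots,z_n)\mapsto(z_1^e,z_2,\dots,z_n)$, with $Z$ the first coordinate hyperplane. The field $\xi$ is tangent to $Z$, so its lift is holomorphic.
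\end{proof}

\section{Cohomology jump loci}\label{loci}

In this section $X$ is any compact K\"ahler manifold, of dimension $n$.

\begin{prop}\label{visible}
Let $D\subset X$ be a prime divisor. Then $T_D$ contains $T$ or is a jump subtorus.
\end{prop}
\begin{proof}
Assume $T\not\subset T_D$, and put $d=\dim\alpha(D)$. We first show that
\begin{equation}\label{codim}
d\leq \dim\alpha(X)-2.
\end{equation}
The variety $\alpha(X)$ is $T$-invariant and $\alpha(D)$ is not. So if (\ref{codim}) fails, then $\alpha(D)$ has codimension one in $\alpha(X)=T+\alpha(D)$. Since $\alpha(X)$ generates $A$, the torus $T$ maps onto $A/T_D$. All fibres of $\alpha(X)\to A/T_D$ are then translates of each other, and one of them contains $\alpha(D)$. Thus $\dim A/T_D\leq 1$. But then $A/T_D$ is algebraic and $T\subset T_D$, a contradiction.

Let $k$ be the minimum of $\dim H^2(X,L_\rho)$ on $\Char(A/T_D)$. It is attained at a unitary character $\rho$, because these are Zariski dense. Let $\Char(A/B)$ be an irreducible component of $\Sigma^2_k(X)$ containing $\Char(A/T_D)$. Then $B\subset T_D$ is a jump subtorus, and we must show that $B=T_D$.

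Suppose not. There is a holomorphic 1-form on $A/B$ that is nonzero on $T_D/B$. Let $\beta$ be its pullback to $X$. Since $\alpha(D)$ generates $T_D$, we have $d\geq1$ and $\beta|_D\neq0$. The characters $\rho_t=\rho\cdot\exp(t\beta)$ lie in $\Char(A/B)$, so by semicontinuity $\dim H^2(X,L_{\rho_t})=k$ for small $t$. Hence the two differentials adjacent to degree two in the twisted cochain complex have constant rank, and each class in $H^2(X,L_\rho)$ extends to a holomorphic family of cocycles. The first order obstruction to such an extension is cup product with $\beta$. Therefore
\begin{equation}\label{cup}
\beta\cup H^2(X,L_\rho)=0.
\end{equation}

As $D$ maps to a point of $A/T_D$, the local system $L_\rho$ has a flat section $s$ of norm one on a neighbourhood of $D$. Let $\delta$ be a closed real form that represents $[D]$ and is supported in this neighbourhood. By (\ref{cup}), the $L_\rho$-valued form $\beta\wedge\delta\otimes s$ is exact on $X$. Its product with its complex conjugate is then exact as well. With $\nu=[i\beta\wedge\bar\beta]$, this says
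\begin{equation}\label{zero}
\nu\cup[D]^2=0\quad\text{in } H^6(X,\cc).
\end{equation}

Let $\kappa$ be a K\"ahler class on $X$, and let $\lambda$ be the pullback of a K\"ahler class on $A$. On $H^{1,1}(X,\rr)$ consider the form
$$Q(x,y)=\int_X x\,y\,\nu\,\lambda^{d-1}\kappa^{n-d-2}.$$
For any product of $n-2$ K\"ahler classes in place of $\nu\lambda^{d-1}\kappa^{n-d-2}$, such a form has exactly one positive eigenvalue \cite{dn}. Since $\nu$ and $\lambda$ are nef, $Q$ has at most one.

We have $Q(\lambda,\lambda)>0$ by (\ref{codim}), so $Q$ is negative semidefinite on $\lambda^\perp$. We have $Q(\lambda,[D])=0$, because $\nu\lambda^d$ comes from $A$ and $\dim\alpha(D)=d$. By (\ref{zero}), $Q([D],[D])=0$. Hence $[D]$ is orthogonal to $\lambda^\perp$ and to $\lambda$, so it lies in the kernel of $Q$. However,
$$Q(\kappa,[D])=\int_D\nu\,\lambda^{d-1}\kappa^{n-d-1}>0,$$
since $\beta|_D\neq0$ and $\alpha|_D$ has generic rank $d$. This contradiction proves $B=T_D$.
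\end{proof}

\section{Polarizable arrangements}\label{algebra}

An \emph{arrangement} $\bV=(V,V_1,\dots,V_s,J)$ consists of a finite dimensional $\qq$-vector space $V$, subspaces $V_i$, and a complex structure $J$ on $V_\rr$ that preserves each $V_{i,\rr}$. It is \emph{polarizable} if $(V,J)$ is the rational homology of an abelian variety. Let $R\subset\End V$ be the algebra of endomorphisms preserving all $V_i$. Then $J\in R_\rr$. A compact K\"ahler manifold gives an arrangement, with $V=H_1(X,\qq)$ and $V_i=H_1(B_i,\qq)$. Condition (S), and the property of being defined over a CM field, make sense for any arrangement. For the facts about algebras used below, see \cite{p}.

Let $\qcm\subset\cc$ be the union of all CM fields. For a number field $F$, let $F_0$ be its largest subfield that is totally real or CM. For every embedding $\sigma:F\to\cc$ we have $\sigma(F_0)=\sigma(F)\cap\qcm$. Since $\qcm$ is Galois over $\qq$, the fields $\sigma(F)$ and $\qcm$ are linearly disjoint over $\sigma(F_0)$. So two embeddings of $F$ are conjugate under $\Aut(\cc/\qcm)$ exactly when they agree on $F_0$.

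The element $e=(1-iJ)/2\in R_\cc$ is an idempotent with $\bar e=1-e$. It identifies $(V_\rr,J)$ and its subspaces with $eV_\cc$ and the $eV_{i,\cc}$. Let $M$ be a simple factor of $R/\rad R$, with centre $F$ and $\dim_FM=m^2$. For each $\sigma:F\to\cc$, let $p_\sigma$ be the rank of $e$ in $M_\sigma=M\otimes_{F,\sigma}\cc\cong\mathrm{Mat}_m(\cc)$. Then $p_\sigma+p_{\bar\sigma}=m$. Put
$$\omega_M=\max\{|p_\sigma-p_\tau| : \sigma|_{F_0}=\tau|_{F_0}\}.$$
Let $\mu_M$ be the multiplicity of the simple $M_\sigma$-module in a composition series of the $R_\cc$-module $V_\cc$. It does not depend on $\sigma$. We define
\begin{equation}\label{defect}
c(\bV)=\frac12\sum_M \mu_M\,[F:\qq]\,\omega_M,
\end{equation}
and $c(X)$ is this number for the arrangement of $X$. Note that if an idempotent $\eta\in R$ has rank $m_\eta(M)$ in each $M_\sigma$, then
\begin{equation}\label{rank}
\dim_\qq\eta V=\sum_M\mu_M\,[F:\qq]\,m_\eta(M).
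\end{equation}

We will use the following remark several times. A finite dimensional $\qq$-algebra has a Wedderburn decomposition $N=N_0\oplus\rad N$. If $J\in N_\rr$ has square $-1$ and $J_0$ is its component in $N_{0,\rr}$, then
\begin{equation}\label{malcev}
g=(1-J_0J)/2\ \text{ lies in }\ 1+(\rad N)_\rr,\qquad\text{and}\qquad gJg^{-1}=J_0.
\end{equation}

\begin{lemma}\label{simple}
Let $M$ be a simple $\qq$-algebra with centre $F$, and let $J\in M_\rr$ have square $-1$. Define $m$, $p_\sigma$ and $\omega=\omega_M$ as above. Assume that $F=F_0$ or that $M\cong\mathrm{Mat}_m(F)$. Then there are an idempotent $\eta\in M$ of rank $m-\omega$ and an $M_\rr^\times$-conjugate $J'$ of $J$ commuting with $\eta$, with the following property: either $\eta=0$, or $\eta J'\in E_\rr$ for a CM field $E\subset \eta M\eta$ with unit $\eta$.
\end{lemma}
\begin{proof}
Two square roots of $-1$ in $M_\rr$ with the same ranks $p_\sigma$ are conjugate. This is clear at the complex places of $F$, and at the real places it is the Skolem--Noether theorem.

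Suppose first that $\omega=0$. If $F_0$ is totally real, then $p_\sigma=p_{\bar\sigma}$, so $m$ is even. We claim that there is a CM field $E\supset F_0$ of degree $m$ over $F_0$ such that the field $E\otimes_{F_0}F$ splits $M$. If $M$ is a matrix algebra, any CM extension of degree $m$ will do. Otherwise $F=F_0$. Let $F^+$ be its maximal totally real subfield, and let $\mathcal P$ be the set of finite places of $F^+$ lying under a place where $M$ ramifies. We use weak approximation and Krasner's lemma.
\begin{itemize}
\item If $F$ is CM, choose a totally real extension $E^+/F^+$ of degree $m$ as follows. At $w\in\mathcal P$ it is inert if $F/F^+$ ramifies at $w$, and totally ramified otherwise. Put $E=E^+F$.
\item If $F$ is totally real, choose a totally real extension $E^+/F$ of degree $m/2$, inert at $\mathcal P$. Let $E$ be a totally imaginary quadratic extension of $E^+$, inert above $\mathcal P$.
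\end{itemize}
In both cases $E$ is totally imaginary, and $E/F$ has local degree $m$ at each finite place where $M$ ramifies. So $E$ splits $M$, which proves the claim.

The field $E\otimes_{F_0}F$ now embeds in $M$ as a maximal subfield. The eigenvalues of $E$ in $M_\sigma$ are the $m$ embeddings of $E$ that extend $\sigma|_{F_0}$. Since $p_\sigma$ depends only on $\sigma|_{F_0}$ and $p_\sigma+p_{\bar\sigma}=m$, there is a CM type $\Phi$ of $E$ containing exactly $p_\sigma$ of these embeddings, for every $\sigma$. Define $J'\in E_\rr$ by $\tau(J')=i$ for $\tau\in\Phi$. It has the same ranks as $J$, and we take $\eta=1$.

Suppose next that $\omega>0$. Then $F\neq F_0$, so $M=\mathrm{Mat}_m(F)$. Let $q_\sigma$ be the minimum of $p_\tau$ over all $\tau$ with $\tau|_{F_0}=\sigma|_{F_0}$. The minimum of $q_\sigma+q_{\bar\sigma}$ over all $\sigma$ is $m-\omega$. Hence there are integers $0\leq p'_\sigma\leq q_\sigma$, depending only on $\sigma|_{F_0}$, with $p'_\sigma+p'_{\bar\sigma}=m-\omega$. (If $F_0$ is totally real, take $p'_\sigma=\min_\tau p_\tau$.) At a real place of $F$, both $m$ and $m-\omega$ are even. So $J$ is conjugate to a block diagonal element, with blocks of sizes $m-\omega$ and $\omega$ and of ranks $p'_\sigma$ and $p_\sigma-p'_\sigma$. It remains to apply the first case to the first block.
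\end{proof}

Recall that if $E$ is a CM field and $J'\in E_\rr$ has square $-1$, then every finite dimensional $E$-vector space is polarizable for $J'$.

The \emph{hull} of $J$ is the smallest $\qq$-subalgebra $N\subset\End V$ with $J\in N_\rr$. A rational subspace is $J$-stable if and only if it is $N$-stable. In particular $N\subset R$.

\begin{lemma}\label{cm}
A polarizable arrangement is defined over a CM field. More precisely, $J$ is conjugate under $N_\rr^\times$ to an element of $E_\rr$, where $E\subset N$ is a product of CM fields. An arrangement defined over a CM field has $\omega_M=0$ for all $M$, and hence $c(\bV)=0$.
\end{lemma}
\begin{proof}
Let $\bV$ be polarizable. By Poincar\'e reducibility, $V$ is a semisimple $N$-module, so $N$ is semisimple. The adjoint with respect to a polarization sends $J$ to $-J$. It therefore preserves $N$ and the centre of $N$. The centre commutes with $J$, so on it the adjoint is the Rosati involution, which is positive. Thus the centre is a product of totally real and CM fields. Lemma \ref{simple}, applied to the simple factors of $N$, gives $E$ and a conjugate $J'\in E_\rr$ of $J$. The complex arrangements defined by $J$ and $J'$ are isomorphic. The idempotent $(1-iJ')/2$ of $E_\cc$ is defined over a CM field, which proves the first two assertions.

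Now let $\bV$ be defined over a CM field, and let $\gamma\in\Aut(\cc/\qcm)$. Then the complex arrangement $eV_\cc$ is isomorphic to its conjugate $\gamma(e)V_\cc$. Both are direct summands of the complex arrangement $V_\cc$, whose endomorphism algebra is $R_\cc$. Hence $e=xy$ and $\gamma(e)=yx$ for some $x,y\in R_\cc$, and the two idempotents have the same rank in each $M_\sigma$. This means $p_{\gamma\sigma}=p_\sigma$, so $\omega_M=0$.
\end{proof}

The next proposition is the algebraic part of Theorem \ref{dimension}.

\begin{prop}\label{approx}
Let $\bV$ be an arrangement. For $0\leq j\leq r$, let $W_j\subset U_j$ be $J$-stable rational subspaces with $U_j/W_j$ polarizable, and let $U_0=V$.
\begin{enumerate}
\item We have $\dim_\qq W_0\geq 2c(\bV)$.
\item Assume {\rm (S)}, and assume that each $U_j$ contains $W_0$ or is one of the $V_i$. Then $J$ is the limit of complex structures $J_\nu$ on $V_\rr$ such that
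$$(J_\nu-J)\,U_{j,\rr}\subset W_{j,\rr}\quad\text{for all } j,$$
and such that $(V,J_\nu)$ has a polarizable quotient of dimension $\dim_\qq V-2c(\bV)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $R'$ be the algebra of endomorphisms of $V$ that preserve all $U_j$ and $W_j$. Let $I\subset R'$ be the two-sided ideal of those that map $U_j$ into $W_j$ for all $j$. The hull $N$ of $J$ lies in $R'$. Each $U_j/W_j$ is a semisimple $N$-module, so $\rad N\subset I$. Write $N=N_0\oplus\rad N$, and let $J_0=gJg^{-1}$ be as in (\ref{malcev}). Let $\eps$ be the central idempotent of $N_0$ that generates the ideal $N_0\cap I$. Then $\eps V\subset W_0$.

With the complex structure $J_0$, our arrangement is the direct sum of an arrangement $\bV'$ on $(1-\eps)V$ and an arrangement $\bV''$ on $\eps V$. The $N_0$-module $(1-\eps)V$ is a direct sum of simple modules, each of which occurs in some $U_j/W_j$. On these quotients $J_0$ and $J$ agree. Hence $\bV'$ is polarizable.

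The endomorphism algebra of $\bV''$ is $\eps R\eps$. The simple factors of its semisimple quotient are the nonzero algebras $\eps M\eps$. Such a factor has the same centre, Brauer class and multiplicity $\mu$ as $M$. Each $p_\sigma$ is the sum of the corresponding ranks for $\bV'$ and $\bV''$. By Lemma \ref{cm}, the first summand depends only on $\sigma|_{F_0}$. Therefore $\omega_M=\omega_{\eps M\eps}\leq m_\eps(M)$, where the middle term is read as $0$ if $\eps M\eps=0$. By (\ref{rank}),
$$2c(\bV)=2c(\bV'')\leq\dim_\qq\eps V\leq\dim_\qq W_0.$$
This proves (1).

For (2), note that $\bV''$ satisfies (S). Apply (\ref{malcev}) to $\eps R\eps$, and apply Lemma \ref{simple} to the factors of its semisimple part. We obtain a unit $h$ of $(\eps R\eps)_\rr$ and a complex structure $J''$ on $\eps V_\rr$ with $\eps J_0=hJ''h^{-1}$, such that $(\eps V,J'')$ has a polarizable direct summand. By (\ref{rank}), this summand has codimension $2c(\bV)$ over $\qq$. Choose rational elements $h_\nu\in(\eps R\eps)^\times$ and $g_\nu\in 1+\rad N$ converging to $h$ and $g$, and put
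$$J_\nu=g_\nu^{-1}\big((1-\eps)J_0+h_\nu J''h_\nu^{-1}\big)g_\nu .$$
Then $J_\nu\to J$. Since $g_\nu$ and $h_\nu$ are rational, $(V,J_\nu)$ is isomorphic over $\qq$ to the direct sum of $((1-\eps)V,J_0)$ and $(\eps V,J'')$. So it has the required quotient.

It remains to prove $J_\nu-J\in I_\rr$. We claim that $\eps R\eps\subset I$. Let $x\in\eps R\eps$. If $U_j$ is one of the $V_i$, then $xU_j\subset\eps U_j\subset W_j$. If $U_j\supset W_0$, then $U_j\supset \eps V$, so $xU_j\subset\eps V=\eps U_j\subset W_j$. This proves the claim. Since also $\rad N\subset I$, we get $J_\nu\equiv J_0\equiv J$ modulo $I_\rr$.
\end{proof}

\begin{lemma}\label{small}
If $\mathrm{Mat}_k(\Delta)$ is a simple factor of $R/\rad R$, with $\Delta\neq\qq$ a division algebra, then $\dim_\qq V\geq 2k\dim_\qq\Delta$. In particular, {\rm (S)} holds if $\dim_\qq V<24$.
\end{lemma}
\begin{proof}
Lift the factor to $R$ by a Wedderburn decomposition, and let $\eta$ be one of its $k$ diagonal idempotents. Then $\eta V$ is a vector space over $\Delta$, and the $\eta V_i$ are $\Delta$-subspaces. If $\eta V$ had dimension one over $\Delta$, each $\eta V_i$ would be $0$ or $\eta V$. Then $\eta R\eta=\End_\qq(\eta V)$, which does not have $\Delta$ as a quotient. So the dimension is at least two. A factor violating (S) has a centre of degree at least three, so $\dim_\qq\Delta\geq12$.
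\end{proof}

\section{Deformations}\label{deform}

Let $X$ be toral. Write $A=V_\rr/\Lambda$, with complex structure $J$ on $V_\rr=\Lie A$. Let $D_1,\dots,D_r$ be the prime divisors along which some $\tilde\xi$, $\xi\in \Lie T$, has a pole. Abbreviate $T_j=T_{D_j}$ and $S_j=S_{D_j}$. Let $\mathfrak u$ be the space of $\rr$-linear maps
$$u: V_\rr\to\Lie T\quad\text{with}\quad u(\Lie T_j)\subset\Lie S_j\quad\text{for }1\leq j\leq r.$$
For small $u\in\mathfrak u$, let $A_u$ be the complex torus $(V_\rr,J)/(1+u)\Lambda$.

\begin{prop}\label{reglue}
There is a smooth family of complex structures $X_u$ on the differentiable manifold $X$, defined for small $u\in\mathfrak u$, such that $X_0=X$ and
$$a(X_u)\geq \dim X-\dim\core(A_u).$$
\end{prop}
\begin{proof}
Let $T_j'$ be the translate of $T_j$ that contains $\alpha(D_j)$. For $p\in A$, put
$$G_p=\bigcap_{j:\,p\in T_j'}\Lie T_j,\qquad H_p=\Lie T\cap\bigcap_{j:\,p\in T_j'}\Lie S_j,$$
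an empty intersection being $V_\rr$. Then $u(G_p)\subset H_p$ for all $u\in\mathfrak u$. By Proposition \ref{poles}, the fields $\tilde\xi$ with $\xi\in H_p$ have no pole along any divisor meeting $\alpha^{-1}(p)$. They are therefore holomorphic over a neighbourhood of $p$.

\smallskip
\emph{Step 1: a closed 1-form adapted to the poles.} Cover $A$ by finitely many small balls $O_i$, with centres $p_i$, such that the following holds. If $O_i$ meets $T_j'$, then $x-p_i\in\Lie T_j$ for all $x\in O_i\cap T_j'$. Here and below, the difference of two nearby points is regarded as a small vector in $V_\rr$. Choose a partition of unity $\chi_i$ with compact supports in the $O_i$, and define
$$w(x)=\sum_i\chi_i(x)(x-p_i),\qquad\theta=dx-dw.$$
Thus $\theta$ is a closed $V_\rr$-valued 1-form on $A$. Near a point $p$ we have $\theta=dh_p$, where
$$h_p(x)=(x-p)-w(x)=\sum_{i:\,p\in\operatorname{supp}\chi_i}\chi_i(x)(p_i-p).$$
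By the choice of the cover, $h_p$ takes its values in $G_p$.

\smallskip
\emph{Step 2: the complex structures.} We regard holomorphic vector fields as sections of the real tangent bundle of $X$. Outside the $D_j$, define an endomorphism of this bundle by
$$\Theta_u(v)=\tilde\xi(y),\qquad\text{where } v\in T_yX \text{ and }\xi=u(\theta(d\alpha(v))).$$
Near $\alpha^{-1}(p)$ we have $\xi\in H_p$ by Step 1. Hence $\Theta_u$ extends smoothly to $X$. It is linear in $u$. For small $u$ we obtain an almost complex structure
$$J_{X,u}=(1+\Theta_u)^{-1}J_X(1+\Theta_u),$$
where $J_X$ is the given one.

We check that it is integrable. For small $\xi\in H_p$, the time one flow $\exp(\tilde\xi)$ is defined and holomorphic over a fixed neighbourhood of $p$, because $\alpha$ is proper. Over this neighbourhood put
$$\psi_p(y)=\exp(\tilde\xi)(y),\qquad\text{where }\xi=u(h_p(\alpha(y))).$$
Since the fields commute, the differential of $\psi_p$ at $y$ is $\exp(\tilde\xi)_*\circ(1+\Theta_u)$. So $\psi_p$ is a local diffeomorphism, and $J_{X,u}=\psi_p^*J_X$. Finitely many of these neighbourhoods cover $A$. Thus $J_{X,u}$ is integrable for all small $u$. It defines $X_u$, and each $\psi_p$ is a local biholomorphism from an open subset of $X_u$ to $X$.

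\smallskip
\emph{Step 3: meromorphic functions.} By (\ref{lift}) we have $f\circ\psi_p=f$, so $f$ is meromorphic on $X_u$. Define $\alpha_u: X_u\to A_u$ by
$$\alpha_u(y)=(1+u)\hat x-u(w(x)),$$
where $x=\alpha(y)$ and $\hat x\in V_\rr$ is any lift of $x$. By (\ref{lift}), $\alpha(\psi_p(y))=x+u(h_p(x))$. So in local linear coordinates, $\alpha_u$ and $\alpha\circ\psi_p$ differ by a constant. It follows that $\alpha_u$ is holomorphic and that $(\alpha_u,f)$ is an immersion at a general point. The induced meromorphic map from $X_u$ to the projective variety $(A_u/\core(A_u))\times\pp^N$ therefore has generic rank at least $\dim X-\dim\core(A_u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
By Proposition \ref{approx}(1), with $W_0=H_1(T,\qq)$, we have $\dim T\geq c(X)$. Lemma \ref{upper} then gives $a(X)\leq\dim X-c(X)$. In a family of compact K\"ahler manifolds, the subspaces $V_i$ and the algebra $R$ are locally constant, since they are topological. The idempotent $e$ varies continuously, so its ranks $p_\sigma$ are locally constant. Hence $c$ is a deformation invariant, and the first assertion follows.

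Now let $X$ be toral and satisfy (S). For $1\leq j\leq r$, put $U_j=H_1(T_j,\qq)$ and $W_j=H_1(S_j,\qq)$. By Proposition \ref{visible}, the hypothesis of Proposition \ref{approx}(2) holds. Let $J_\nu$ be the complex structures that it provides, and put $u_\nu=-\frac12J(J_\nu-J)$. Then $u_\nu\in\mathfrak u$ and $u_\nu\to0$, and
$$(1+u_\nu)J_\nu=\tfrac12(J+J_\nu)=J(1+u_\nu).$$
So $A_{u_\nu}$ is isomorphic to $(V_\rr,J_\nu)/\Lambda$, whose core has dimension at most $c(X)$. By Proposition \ref{reglue}, $a(X_{u_\nu})\geq\dim X-c(X)$ for large $\nu$. By Kuranishi's theorem \cite{ku}, the $X_{u_\nu}$ are fibres of the Kuranishi family over points tending to the origin. They are K\"ahler by the Kodaira--Spencer stability theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(1)\Rightarrow(2)$ is clear.

Assume (2). In a family of compact K\"ahler manifolds, the Hodge decompositions give, locally on the base, a continuous family of homomorphisms from $S^1\times S^1$ to the automorphism group of the graded algebra $H^*(X,\cc)$. Nearby homomorphisms from a compact group to a Lie group are conjugate. So the bigraded algebra is constant up to isomorphism, and (3) holds.

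Assume (3). By formality and \cite{dp}, the exponential map identifies the germ of $\Sigma^2_k(X)$ at the trivial character with the germ at $0$ of
$$\{v\in H^1(X,\cc)\mid \dim H^2(H^*(X,\cc),v\cup)\geq k\}.$$
The irreducible components of these cones are thus the spaces $H^1(A/B_i,\cc)$. Their intersections with $H^{1,0}(X)=(\Lie A)^*$ are the annihilators of the $\Lie B_i$. Hence the bigraded algebra determines the jump arrangement, and (4) follows from Lemma \ref{cm}.

Finally, (4) implies $c(X)=0$ by Lemma \ref{cm}. If $X$ is toral and satisfies (S), Theorem \ref{dimension} gives arbitrarily small deformations that are K\"ahler and Moishezon. They are projective by \cite{m}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{top}]
The hypothesis on the centres gives both (S) and $c(X)=0$, so Theorem \ref{dimension} and \cite{m} apply. Suppose that $b_1(X)\leq6$ and that some centre is neither totally real nor CM. By Lemma \ref{small}, the corresponding factor is a cubic field. Then $R_\rr$ has $\rr$ as a quotient, which is impossible because $J^2=-1$.
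\end{proof}

\section{Blow-ups of complex tori}\label{examples}

Every configuration of subtori occurs, by the construction of \cite[Section 5]{w}. Let $C_1,\dots,C_l$ be distinct proper subtori of a complex torus $A$, and let $t_1,\dots,t_l\in\pp^1$ be distinct points. Let $X$ be the blow-up of $A\times\pp^1$ along the disjoint submanifolds $C_i\times\{t_i\}$. It is K\"ahler and toral. For $\rho\neq1$, the blow-up formula shows that $\dim H^2(X,L_\rho)$ is the number of $C_i$ on which $\rho$ is trivial. So each $C_i$ is a jump subtorus, and each jump subtorus other than $0$ and $A$ is a sum of some of the $C_i$. Therefore $R(X)$ is the algebra of endomorphisms that preserve all $H_1(C_i,\qq)$.

We apply this to $A=C\times C$, with the two factors, the diagonal, and the graphs of finitely many endomorphisms of $C$. Then $R(X)$ is the commutant of these endomorphisms in $\End H_1(C,\qq)$.

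\begin{ex}
Let $K=\qq(\phi)$ be a totally imaginary field of degree $2g$ with no CM subfield, where $\phi$ is an algebraic integer. Let $C$ be a torus of dimension $kg$ on which $\mathbb Z[\phi]$ acts, and let $p_\sigma$ be the multiplicity of $\sigma:K\to\cc$ in $\Lie C$. Use the graph of $\phi$ in the construction. Then $R(X)=\mathrm{Mat}_k(K)$ and $\mu=2$. By Theorem \ref{dimension}, the largest algebraic dimension of a deformation of $X$ is
$$1+2g\big(k-\max_\sigma|p_\sigma-p_{\bar\sigma}|\big).$$
Thus $X$ has an algebraic approximation exactly when all $p_\sigma$ equal $k/2$. For $k=1$, which includes the examples of \cite{w}, the algebraic dimension is always at most one. The case $k=1$, $g=2$ has $b_1=8$, so the bound in Corollary \ref{top} is sharp.
\end{ex}

When (S) fails there is a further obstruction, which lives at a finite prime.

\begin{prop}
There is a toral compact K\"ahler manifold with $b_1=32$ whose jump arrangement is defined over a CM field, but which is not homotopy equivalent to a projective manifold.
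\end{prop}
\begin{proof}
Fix an odd prime $\ell$. By weak approximation there is a totally imaginary quartic field $F$ with the following two properties. The algebra $F\otimes\qq_\ell$ is the biquadratic extension of $\qq_\ell$, and some other prime is unramified in $F$ with residue degrees $3$ and $1$. The Galois group of the normal closure then contains a $3$-cycle. So $F$ has no quadratic subfield, and $F_0=\qq$. Let $\Delta$ be a quaternion algebra over $F$ that is ramified at the place above $\ell$, and let $\mathcal O\subset\Delta$ be an order.

Choose $J\in\Delta_\rr\cong\mathrm{Mat}_2(\cc)^2$ with $J^2=-1$ and all $p_\sigma=1$. Left multiplication by $J$ makes $C=\Delta_\rr/\mathcal O$ a complex torus, on which $\mathcal O$ acts from the right. Use the graphs of a finite set of generators of $\mathcal O$ in the construction. Then $b_1(X)=32$ and $R(X)=\Delta$. A central simple algebra over a number field is split by a cyclotomic extension, so $\Delta\otimes_\qq\qcm$ is a matrix algebra over the field $F\otimes_\qq\qcm$. It contains an idempotent of rank one, and this idempotent is conjugate to $e$ in $\Delta_\cc$. Hence the jump arrangement is defined over a CM field.

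Suppose that $X$ is homotopy equivalent to a projective manifold. The jump loci are homotopy invariants, so there is a polarizable complex structure in $R(X)_\rr$. By Lemma \ref{cm}, $\Delta$ contains a CM field $E$. Since $F_0=\qq$, the algebra $E\otimes_\qq F$ is a field, and it embeds in $\Delta$. So $E$ is quadratic and $E\otimes_\qq F$ splits $\Delta$. But every element of $\qq_\ell$ is a square in $F\otimes\qq_\ell$. The place above $\ell$ therefore splits in $E\otimes_\qq F$, and $\Delta$ remains ramified there. This is a contradiction.
\end{proof}

\begin{thebibliography}{CHL}

\bibitem[A]{a} D. Arapura, \emph{Higgs line bundles, Green--Lazarsfeld sets, and maps of K\"ahler manifolds to curves}, Bull. Amer. Math. Soc. 26 (1992).

\bibitem[CCE]{cce} F. Campana, B. Claudon, P. Eyssidieux, \emph{Repr\'esentations lin\'eaires des groupes k\"ahl\'eriens et de leurs analogues projectifs}, J. \'Ec. polytech. Math. 1 (2014); addendum (2015).

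\bibitem[C]{cl} B. Claudon, \emph{Smooth family of tori and linear K\"ahler groups}, Ann. Fac. Sci. Toulouse Math. 27 (2018).

\bibitem[CHL]{chl} B. Claudon, A. H\"oring, H.-Y. Lin, \emph{The fundamental group of compact K\"ahler threefolds}, Geom. Topol. 23 (2019).

\bibitem[DP]{dp} A. Dimca, S. Papadima, \emph{Non-abelian cohomology jump loci from an analytic viewpoint}, Commun. Contemp. Math. 16 (2014).

\bibitem[DN]{dn} T.-C. Dinh, V.-A. Nguy\^en, \emph{The mixed Hodge--Riemann bilinear relations for compact K\"ahler manifolds}, Geom. Funct. Anal. 16 (2006).

\bibitem[GL]{gl} M. Green, R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991).

\bibitem[JL]{jl} T. Jiang, J. Li, \emph{Projective realizations of K\"ahler groups}, arXiv:2611.39577.

\bibitem[Ko]{ko} K. Kodaira, \emph{On compact analytic surfaces II, III}, Ann. of Math. 77, 78 (1963).

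\bibitem[Ku]{ku} M. Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965.

\bibitem[L1]{l1} H.-Y. Lin, \emph{Algebraic approximations of compact K\"ahler threefolds}, arXiv:1710.01083.

\bibitem[L2]{l2} H.-Y. Lin, \emph{Algebraic approximations of compact K\"ahler manifolds of algebraic codimension 1}, Duke Math. J. 169 (2020).

\bibitem[M]{m} B. Moishezon, \emph{On $n$-dimensional compact varieties with $n$ algebraically independent meromorphic functions}, Amer. Math. Soc. Transl. (2) 63 (1967).

\bibitem[P]{p} R. S. Pierce, \emph{Associative algebras}, Graduate Texts in Mathematics 88, Springer, 1982.

\bibitem[U]{u} K. Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Mathematics 439, Springer, 1975.

\bibitem[V]{v} C. Voisin, \emph{On the homotopy types of compact K\"ahler and complex projective manifolds}, Invent. Math. 157 (2004).

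\bibitem[W]{w} B. Wang, \emph{Torsion points on the cohomology jump loci of compact K\"ahler manifolds}, Math. Res. Lett. 23 (2016).

\end{thebibliography}

\end{document}
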